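\documentclass[11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[sf,bf,compact]{titlesec}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathsf F}
\newcommand{\mcN}{\mathcal N}
\newcommand{\mcC}{\mathcal C}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{An Elementary Proof of Sharp Frobenius-Norm Concentration\\ for Sample Moment Tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

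\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, elementary proof of the Frobenius-norm concentration theorem of Chen and Sanz-Alonso for sample moment tensors, covering both the sub-Gaussian upper bound and the two-sided Gaussian estimate. The known proof passes through the sub-Gaussian comparison theorem, a structured martingale coupling, and bounded Stein kernels. We replace all three by one operation: add Gaussian noise and take the posterior mean. This operation preserves sub-Gaussianity, shrinks the second moment, and changes the mean of a polynomial by an explicit term of lower degree. Iterating it yields the sharp polynomial moment bound on which the theorem rests.
\end{abstract}

\section{Introduction}

Sample moment tensors are the higher-order analogues of the sample covariance matrix. Given i.i.d.\ observations $X_1,\ldots,X_N$ of a centered sub-Gaussian vector $X\in\R^d$, Chen and Sanz-Alonso \cite{CSA} found the optimal dimension-free bounds on all moments of
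\[
\bigg\|\frac1N\sum_{i=1}^N X_i^{\otimes p}-\E X^{\otimes p}\bigg\|_{\F}.
\]
This paper gives a simpler proof of their result, which we state as Theorem~\ref{thm:main1}.

The hard part is to bound the moments of a polynomial in $X$ when only linear functions of $X$ are under control. In \cite{CSA} this is done with three substantial tools. The comparison theorem of van Handel \cite{vH}, which strengthens Talagrand's majorizing-measure comparison, dominates $X$ in convex order by a Gaussian vector. A theorem of Hua, Song, and Tudose \cite{HST} turns this domination into a martingale coupling with uniformly log-concave conditional laws. Fathi's Stein kernels \cite{Fathi}, built from moment maps, then control those laws.

We prove the same polynomial bound, Theorem~\ref{thm:main2}, directly from the Laplace transform of $X$. The ingredients are Bayes' formula, Gaussian integration by parts, and the Jensen and Cauchy--Schwarz inequalities. We also shorten the passage to Theorem~\ref{thm:main1}, which no longer needs chaos expansions, hypercontractivity, or Lata{\l}a's moment formula.

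\paragraph{Notation}
The symbols $\lesssim_p$, $\gtrsim_p$, $\asymp_p$ hide positive constants that depend on $p$ alone. We put $a\land b:=\min\{a,b\}$ and $a_+:=\max\{a,0\}$. The Euclidean, operator, and Frobenius norms are $\|\cdot\|_2$, $\|\cdot\|$, and $\|\cdot\|_\F$, and $e_1,\ldots,e_d$ is the standard basis. For a random element $U$ of a Hilbert space $\mathcal H$, we write $\|U\|_{L_q}:=(\E\|U\|_{\mathcal H}^q)^{1/q}$; tensors always carry the Frobenius inner product. The letter $G=(g_1,\ldots,g_d)$ denotes a standard Gaussian vector, and $\Sigma$ is a nonzero positive semi-definite matrix.

\section{Main results}\label{sec:main}

Subsection~\ref{subsec:main1} states the concentration theorem, and Subsection~\ref{subsec:main2} states the polynomial bound behind it. Both results are due to \cite{CSA}; what is new here is their proof, given in Sections~\ref{sec:proof1} and~\ref{sec:proof2}.

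\subsection{Concentration of sample moment tensors}\label{subsec:main1}

A random vector $X\in\R^d$ is sub-Gaussian with constant $K$ if $\|\langle X,v\rangle\|_{\psi_2}\le K\|\langle X,v\rangle\|_{L_2}$ for all $v\in\R^d$, where $\|U\|_{\psi_2}:=\inf\{t>0:\E e^{U^2/t^2}\le2\}$. The two intermediate scales of \cite{CSA} can be written as
\[
\rho_p(\Sigma):=\|\Sigma\|^{p/2}\bigg(\frac{\|\Sigma\|_\F}{\|\Sigma\|}\bigg)^{\lfloor p/2\rfloor},
\qquad
\rho_{p,G}(\Sigma):=\|\Sigma\|^{p/2}\bigg(\frac{\|\Sigma\|_\F}{\|\Sigma\|}\bigg)^{\lfloor (p-1)/2\rfloor}.
\]

\begin{theorem}[Concentration of sample moment tensors]\label{thm:main1}
Suppose that $X\in\R^d$ is centered, has covariance $\Sigma$, and is sub-Gaussian with constant $K$. For i.i.d.\ copies $X_1,\ldots,X_N$ of $X$, all integers $p\ge2$, and all $q\ge1$,
\[
\bigg\|\frac1N\sum_{i=1}^N X_i^{\otimes p}-\E X^{\otimes p}\bigg\|_{L_q}
\lesssim_p K^p\bigg(\frac{\tr(\Sigma)^{p/2}}{\sqrt N}+\rho_p(\Sigma)\sqrt{\frac{q\land N}{N}}+\|\Sigma\|^{p/2}\frac{q^{p/2}}N\bigg).
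\]
When $X\sim\mcN(0,\Sigma)$,
\[
\bigg\|\frac1N\sum_{i=1}^N X_i^{\otimes p}-\E X^{\otimes p}\bigg\|_{L_q}
\asymp_p\frac{\tr(\Sigma)^{p/2}}{\sqrt N}+\rho_{p,G}(\Sigma)\sqrt{\frac qN}+\|\Sigma\|^{p/2}\frac{q^{p/2}}N.
\]
\end{theorem}

\paragraph{Related work}
\emph{Moment tensors.}
Frobenius-norm bounds for $p=2$ go back to \cite{BX,PNS}. The operator-norm problem for general $p$ was solved in \cite{ACS} and simplified in \cite{AV}. We know of no earlier proof of Theorem~\ref{thm:main1} other than that of \cite{CSA}. Its first tool, the comparison theorem that van Handel deduced from work of Liu \cite{Liu}, now has a very short proof by Song and Talagrand \cite{ST}. That proof takes Talagrand's comparison theorem as input, and the coupling and Stein-kernel steps remain. Wang \cite[Section~7]{Wang} proves related polynomial estimates for sub-Gaussian laws that also have a bounded density with respect to Gaussian measure.

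\emph{Gaussian channels.}
Posterior means under Gaussian noise underlie Eldan's stochastic localization \cite{Eldan} and Zadik's Bayesian proof of the majorizing measure theorem \cite{Zadik}, which are the closest precedents for our method. Those arguments observe one signal at varying noise levels. Here each posterior mean becomes the signal for the next step. We use, and reprove, three known facts about the channel: the Jacobian of the posterior mean is proportional to the posterior covariance \cite{HN}; the derivative of the mean-square error is given by the square of that covariance \cite{GWSV,PP}; and the posterior mean of a sub-Gaussian signal is small when the observation carries little information, a case of the entropy duality in \cite{BG}. The dyadic grouping of eigenvalues is borrowed from chaining on ellipsoids \cite{Tal}.

\paragraph{Proof idea of Theorem~\ref{thm:main1}}
We keep the decoupling step of \cite{CSA}, which splits the error into a square function and a weak moment. One Bernstein-type inequality handles both. Its input for the weak moment is Theorem~\ref{thm:main2}, applied to a polynomial in the sub-Gaussian case and to the gradient of that polynomial for the Gaussian improvement. The lower bound follows from a variance computation and symmetrization, with the test tensors of \cite{CSA}.

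\subsection{Polynomial moments of sub-Gaussian vectors}\label{subsec:main2}

For a $p$-linear map $T$ from $(\R^d)^p$ to a finite-dimensional Hilbert space $\mathcal H$, let $\|T\|_\F^2:=\sum_{a_1,\ldots,a_p}\|T(e_{a_1},\ldots,e_{a_p})\|_{\mathcal H}^2$. Define
\[
\Phi_p(q,\Sigma):=\big(\|\Sigma\|_\F+q\|\Sigma\|\big)^{\lfloor p/2\rfloor}\big(q\|\Sigma\|\big)^{p/2-\lfloor p/2\rfloor}.
\]

\begin{theorem}[Polynomial moments of sub-Gaussian vectors]\label{thm:main2}
Suppose that a random vector $X\in\R^d$ satisfies
\begin{equation}\label{eq:laplace}
\E e^{\langle v,X\rangle}\le e^{\langle v,\Sigma v\rangle/2}\qquad\text{for all }v\in\R^d.
\end{equation}
Then, for all integers $p\ge1$, all $q\ge1$, and all $p$-linear maps $T:(\R^d)^p\to\mathcal H$,
\[
\|T(X,\ldots,X)\|_{L_q}\lesssim_p\Phi_p(q,\Sigma)\|T\|_\F.
\]
\end{theorem}

\begin{remark}
Convex domination by $\mcN(0,\Sigma)$ implies \eqref{eq:laplace}, because exponentials are convex. By the binomial theorem, $\Phi_p$ is comparable to the scale $\Psi_p$ of \cite{CSA}. Theorem~\ref{thm:main2} therefore contains the second main theorem of that paper.
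\end{remark}

\paragraph{Proof idea of Theorem~\ref{thm:main2}}
Take $\Sigma=I$ and $q=1$ for this discussion. Conditioning on an event only multiplies the right side of \eqref{eq:laplace} by a constant. It is thus enough to bound the largest \emph{mean} $M_p$ of a normalized polynomial of degree $p$, over a slightly enlarged class of vectors $\xi$.

Suppose that $\E\|\xi\|_2^2\lesssim n$. Add Gaussian noise of large constant variance, and replace $\xi$ by its posterior mean. The new vector stays in the class, and $n$ drops by a factor of four. The mean of the polynomial changes by terms in which two arguments are contracted against the posterior covariance. For a suitable noise level this matrix has Frobenius norm $O(\sqrt n)$ in $L_2$, so the step costs $O(\sqrt n\,M_{p-2})$. Summing over $n=d,d/4,d/16,\ldots$ gives $M_p\lesssim_p\sqrt d\,M_{p-2}$. As in \cite{CSA}, we conclude by induction on the degree. The recursion ends at $M_0$ or $M_1$, which explains the role of parity. For general $\Sigma$, we simply add less noise to the leading coordinates in the early steps.

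\section{Concentration of sample moment tensors}\label{sec:proof1}

\subsection{Proof of Theorem~\ref{thm:main1}}

For a universal constant $C$, the vector $X/(CK)$ satisfies \eqref{eq:laplace}; see \cite[Proposition~2.5.2]{Ver}. By homogeneity, we may assume throughout this section that $X$ satisfies \eqref{eq:laplace} with $\|\Sigma\|=1$, and that $X\sim\mcN(0,\Sigma)$ in the Gaussian case. Put
\[
\tau:=\tr(\Sigma),\qquad F:=\|\Sigma\|_\F,\qquad Z_i:=X_i^{\otimes p}-\E X^{\otimes p},\qquad S:=\sum_{i=1}^NZ_i.
\]
Let $\rho:=F^{\lfloor p/2\rfloor}$ in the sub-Gaussian case and $\rho:=F^{\lfloor(p-1)/2\rfloor}$ in the Gaussian case. Note that $1\le F^2\le\tau$. Except in the sub-Gaussian case with $p=2$, we have $\rho\le F^{p-2}$, and hence
\begin{equation}\label{eq:absorb}
\rho q\le\tau^{p/2-1}q\le\tau^{p/2}+q^{p/2}.
\end{equation}
The next two estimates are proved in Subsection~\ref{subsec:estimates}.

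\begin{proposition}[Square-function and weak-moment estimates]\label{prop:estimates}
For all $q\ge1$,
\begin{align}
D&:=\bigg\|\sum_{i=1}^N\|Z_i\|_\F^2\bigg\|_{L_q}\lesssim_pN\tau^p+q^p,\label{eq:square}\\
w&:=\sup_{\|A\|_\F\le1}\|\langle A,S\rangle\|_{L_q}\lesssim_p\tau^{p/2}+\rho\sqrt{N(q\land N)}+q^{p/2}.\label{eq:weak}
\end{align}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]\leavevmode
\step{Upper bounds.}
For $I\subseteq\{1,\ldots,N\}$, let $S_I:=\sum_{i\in I}Z_i$. Averaging over a uniformly random $I$ gives
\[
\|S\|_\F^2=\sum_{i=1}^N\|Z_i\|_\F^2+4\,\E_I\langle S_I,S_{I^c}\rangle.
\]
For fixed $I$, the tensors $S_I$ and $S_{I^c}$ are independent, and each is a conditional expectation of $S$. Conditioning on $S_I$ thus shows that $\|\langle S_I,S_{I^c}\rangle\|_{L_q}\le w\|S\|_{L_q}$. Hence $\|S\|_{L_q}^2\le\|S\|_{L_{2q}}^2\le D+4w\|S\|_{L_q}$, and
\begin{equation}\label{eq:upper}
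\|S\|_{L_q}\le\sqrt D+4w\lesssim_p\sqrt N\,\tau^{p/2}+\rho\sqrt{N(q\land N)}+q^{p/2}.
\end{equation}
Division by $N$ gives both upper bounds.

\step{Gaussian lower bound.}
After a rotation, $X=(\sqrt{\lambda_a}\,g_a)_{a\le d}$ with $\lambda_1=1$. We show that $\|S\|_{L_q}$ dominates each term on the right of \eqref{eq:upper}. This suffices, since for $q>N$ the term $\rho\sqrt{Nq}\le\rho q$ is covered by \eqref{eq:absorb}.

For the last term, Jensen's inequality gives $\|S\|_{L_q}\ge\|Z_1\|_{L_q}\ge\|g_1^p-\E g_1^p\|_{L_q}\gtrsim_pq^{p/2}$.

For the first term, the variance of a nonconstant monomial in $G$ is a positive integer, so
\[
\|S\|_{L_2}^2=N\sum_{a_1,\ldots,a_p}\lambda_{a_1}\cdots\lambda_{a_p}\Var(g_{a_1}\cdots g_{a_p})\ge N\tau^p.
\]
By \eqref{eq:upper}, $\|S\|_{L_4}\lesssim_p\sqrt N\tau^{p/2}$. H\"older's inequality gives $\|S\|_{L_1}\ge\|S\|_{L_2}^3/\|S\|_{L_4}^2\gtrsim_p\sqrt N\tau^{p/2}$.

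For the middle term, let $\|A\|_\F\le1$ and let $\varepsilon_i$ be independent random signs. By symmetrization and Jensen's inequality,
\begin{equation}\label{eq:lower}
2\|S\|_{L_q}\ge\bigg\|\sum_{i=1}^N\varepsilon_i|\langle A,Z_i\rangle|\bigg\|_{L_q}
\ge\E|\langle A,Z_1\rangle|\,\bigg\|\sum_{i=1}^N\varepsilon_i\bigg\|_{L_q}
\gtrsim\E|\langle A,Z_1\rangle|\sqrt{N(q\land N)}.
\end{equation}
The last step is classical \cite{MS}: split the signs into $m=\lfloor q\land N\rfloor$ groups of nearly equal size. Each group sum exceeds $c\sqrt{N/m}$ with probability at least $c$, for a universal $c>0$, so all do with probability at least $c^q$.

It remains to find $A$ with $\E|\langle A,Z_1\rangle|\gtrsim_p\rho$. If $F^2\le2$, take $A=e_1^{\otimes p}$. Otherwise write $p=2k+j$ with $j\in\{1,2\}$, so that $\rho=F^k$. Take $A=e_1^{\otimes j}\otimes B^{\otimes k}$, where $B:=\operatorname{diag}(0,\lambda_2,\ldots,\lambda_d)/F$. Then $\langle A,X^{\otimes p}\rangle=g_1^jQ^k$, where $Q:=\langle X,BX\rangle\ge0$ is independent of $g_1$ and $\E Q=(F^2-1)/F\ge F/2$. Conditioning on $g_1$ gives
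\[
\E|\langle A,Z_1\rangle|\ge\E|g_1^j-\E g_1^j|\cdot\E Q^k\gtrsim_pF^k.\qedhere
\]
\end{proof}

\begin{remark}[Sharpness]
Inequality \eqref{eq:lower} also verifies the example that \cite{CSA} gives for the sharpness of the sub-Gaussian bound. There $X=(\Lambda^{1/2}G,R\Lambda^{1/2}\varepsilon)$, with $\Lambda$ diagonal, $\varepsilon$ a vector of random signs, $R$ uniform on $\{0,\sqrt2\}$, and $G,\varepsilon,R$ independent. The first block supplies the Gaussian lower bound. For even $p$, testing the second block against $(\Lambda/\|\Lambda\|_\F)^{\otimes p/2}$ produces $R^p\|\Lambda\|_\F^{p/2}$, and \eqref{eq:lower} supplies the term with $\rho_p$.
\end{remark}

\subsection{Square-function and weak-moment estimates}\label{subsec:estimates}

We need two standard facts, whose short proofs are in Section~\ref{sec:aux}. The first is the Gaussian linearization used in \cite{HKZ}. The second is a special case of \cite{Lat} that follows from Bernstein's argument.

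\begin{lemma}[Squared norms]\label{lem:norm}
If $0\preceq Q\preceq I$ and $\E e^{\langle v,U\rangle}\le e^{b+\langle v,Qv\rangle/2}$ for all $v$, then $\E e^{\|U\|_2^2/4}\le e^{b+\tr(Q)/2}$.
\end{lemma}

\begin{lemma}[Scalar sums]\label{lem:sum}
Let $\sigma,\beta\ge1$, and let $U_1,\ldots,U_N$ be i.i.d.\ centered real random variables with $\|U_1\|_{L_r}\le\sigma r+r^\beta$ for all $r\ge2$. Then, for all $q\ge1$,
\[
\bigg\|\sum_{i=1}^NU_i\bigg\|_{L_q}\lesssim_\beta\sigma\big(\sqrt{Nq}+q\big)+q^\beta.
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:estimates}]\leavevmode
\step{Square function.}
By Lemma~\ref{lem:norm}, the variables $\zeta_i:=(\|X_i\|_2^2-2\tau)_+$ satisfy $\PP(\zeta_i>4u)\le e^{-u}$ for $u\ge0$. Hence $\|\zeta_i^p\|_{L_r}\lesssim_pr^p$. Lemma~\ref{lem:sum} with $\sigma=1$ and $\beta=p$, applied to a multiple of $\zeta_i^p-\E\zeta_i^p$, gives $\|\sum_i\zeta_i^p\|_{L_q}\lesssim_pN+q^p$. This proves \eqref{eq:square}, because
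\[
\|Z_i\|_\F^2\le2\|X_i\|_2^{2p}+2\,\E\|X\|_2^{2p}\lesssim_p\tau^p+\zeta_i^p.
\]

\step{Weak moment.}
It suffices to consider symmetric $A$ with $\|A\|_\F\le1$. We claim that
\begin{equation}\label{eq:single}
\|\langle A,Z_1\rangle\|_{L_r}\lesssim_p\rho r+r^{p/2},\qquad r\ge2.
\end{equation}
Since $\Phi_p(r,\Sigma)\lesssim_pF^{\lfloor p/2\rfloor}\sqrt r+r^{p/2}$, Theorem~\ref{thm:main2} gives this at once, except in the Gaussian case with even $p$. There we use the Maurey--Pisier inequality \cite[Theorem~2.2]{Pis}: every polynomial $f$ satisfies $\|f(G)-\E f(G)\|_{L_r}\lesssim\sqrt r\,\|\nabla f(G)\|_{L_r}$. Take $f(G)=\langle A,X^{\otimes p}\rangle$ with $X=\Sigma^{1/2}G$. Then $\nabla f(G)=T(X,\ldots,X)$ for a $(p-1)$-linear map $T$ into $\R^d$ with $\|T\|_\F\le p$. By Theorem~\ref{thm:main2},
\[
\|\langle A,Z_1\rangle\|_{L_r}\lesssim_p\sqrt r\,\Phi_{p-1}(r,\Sigma)=r(F+r)^{p/2-1},
\]
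which proves \eqref{eq:single}.

Lemma~\ref{lem:sum} now gives $w\lesssim_p\rho(\sqrt{Nq}+q)+q^{p/2}$. This implies \eqref{eq:weak} when $q\le N$, and also when $q>N$ and \eqref{eq:absorb} applies. Only the sub-Gaussian case with $p=2$ and $q>N$ is left. Let $|A|:=(A^2)^{1/2}$ and $W:=\sum_i\langle X_i,|A|X_i\rangle$. Since $\|A\|\le1$ and $\tr(|A|\Sigma)\le F$, Lemma~\ref{lem:norm} applied to each $|A|^{1/2}X_i$ yields $\E e^{W/4}\le e^{NF/2}$. Thus $\|\langle A,S\rangle\|_{L_q}\le2\|W\|_{L_q}\lesssim NF+q$, as required.
\end{proof}

\section{Polynomial moments of sub-Gaussian vectors}\label{sec:proof2}

Subsection~\ref{subsec:proof2} derives Theorem~\ref{thm:main2} from two lemmas, which are proved in Subsections~\ref{subsec:means} and~\ref{subsec:denoise}.

\subsection{Proof of Theorem~\ref{thm:main2}}\label{subsec:proof2}

Condition \eqref{eq:laplace} forces $X$ to lie in the range of $\Sigma$. After restricting to this range, rotating, and rescaling, we may assume that $\Sigma=\operatorname{diag}(\lambda_1,\ldots,\lambda_d)$ with $1=\lambda_1\ge\cdots\ge\lambda_d>0$. Rounding up, we may also assume that $q$ is an integer.

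Let $\mcC$ be the class of random vectors $\xi\in\R^d$ such that
\[
\E e^{\langle v,\xi\rangle}\le e^{q+\|v\|_2^2/2}\qquad\text{for all }v\in\R^d.
\]
It contains $\Sigma^{-1/2}X$ and is closed under $\xi\mapsto-\xi$. By Jensen's inequality, it is also closed under conditional expectations and under convex combinations of arbitrarily dependent vectors. Lemma~\ref{lem:norm} and Jensen's inequality give
\begin{equation}\label{eq:block}
\sum_{a\in I}\E\langle\xi,e_a\rangle^2\le4q+2|I|\qquad\text{for }\xi\in\mcC,\ I\subseteq\{1,\ldots,d\}.
\end{equation}
For a symmetric tensor $A$ of order $p$, define
\[
T_A(x_1,\ldots,x_p):=\langle A,\Sigma^{1/2}x_1\otimes\cdots\otimes\Sigma^{1/2}x_p\rangle,\qquad P_A(x):=T_A(x,\ldots,x),
\]
and set
\[
M_p:=\sup\big\{|\E P_A(\xi)|:\ \xi\in\mcC,\ \|A\|_\F\le1\big\},\qquad M_0:=1.
\]
Since $|P_A(x)|\le\|A\|_\F\|x\|_2^p$, Lemma~\ref{lem:norm} shows that $M_p<\infty$.

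\begin{lemma}[Means control moments]\label{lem:means}
For every symmetric tensor $A$ of order $p\ge0$ and all $\xi_1,\ldots,\xi_p\in\mcC$, with any joint law,
\[
\|T_A(\xi_1,\ldots,\xi_p)\|_{L_{2q}}\lesssim_pM_p\|A\|_\F.
\]
\end{lemma}

In the next lemma, $x^k$ stands for $k$ arguments equal to $x$.

\begin{lemma}[One denoising step]\label{lem:denoise}
Let $p\ge2$, let $\xi\in\mcC$ be bounded, and let $\Gamma=\operatorname{diag}(\gamma_1,\ldots,\gamma_d)\succ0$ satisfy $\E\|\Gamma^{-1/2}\xi\|_2^2\le n$. With $G_1,\ldots,G_p$ standard Gaussian vectors, independent of each other and of $\xi$, put
\[
Y_r:=\xi+s\sqrt p\,\Gamma^{1/2}G_r,\qquad\eta:=\E[\xi\mid Y_1,\ldots,Y_p],\qquad V:=\Cov(\xi\mid Y_1,\ldots,Y_p).
\]
There is an $s\in[1,2]$ for which the following hold.
\begin{enumerate}
\item[(a)] $\E\|\eta\|_2^2\le2q+n$.
\item[(b)] $\sum_{a,b}\E V_{ab}^2/(\gamma_a\gamma_b)\le4n$.
\item[(c)] For every symmetric $p$-linear form $T$,
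\[
\E T(\xi^p)-\E T(\eta^p)=\sum_{r=2}^p(r-1)\sum_{a,b}\E\big[V_{ab}\,T(e_a,e_b,\eta^{r-2},Y_{r+1},\ldots,Y_p)\big].
\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
The first three steps show that, for $p\ge2$,
\begin{equation}\label{eq:recursion}
M_p\lesssim_p\big(\|\Sigma\|_\F+\sqrt q\,\big)M_{p-2}+q^{p/2}.
\end{equation}
Fix a symmetric $A$ with $\|A\|_\F\le1$ and a vector $\xi\in\mcC$. In bounding $|\E P_A(\xi)|$ we may assume that $\xi$ is bounded, since it is the $L_p$-limit of conditional expectations on finite $\sigma$-fields.

\step{Step 1: Repeated denoising.}
Let $n_j:=4^jq$, and let $J\ge0$ be the least integer with $n_J\ge d$. Split $\{1,\ldots,d\}$ into the blocks $I_0:=\{a\le n_0\}$ and $I_j:=\{n_{j-1}<a\le n_j\}$ for $1\le j\le J$. We construct bounded vectors $\xi_J=\xi,\ \xi_{J-1},\ldots,\xi_0$ in $\mcC$ such that
\begin{equation}\label{eq:energy}
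\E\|\xi_k\|_2^2\le6n_k.
\end{equation}
For $k=J$ this follows from \eqref{eq:block}. Given $\xi_k$ with $k\ge1$, choose the noise variances
\[
\gamma_a:=24\cdot3^{-(k-j)_+}\qquad\text{for }a\in I_j.
\]
Using \eqref{eq:energy} for the blocks $j\ge k$ and \eqref{eq:block} for the others, we get
\[
\E\|\Gamma^{-1/2}\xi_k\|_2^2\le\frac1{24}\sum_{j=0}^k3^{k-j}\cdot6n_j\le\frac{n_k}4\sum_{i\ge0}\Big(\frac34\Big)^i=n_k.
\]
Apply Lemma~\ref{lem:denoise} to $\xi_k$ with $n=n_k$, and set $\xi_{k-1}:=\eta$. As a conditional expectation of $\xi_k$, this vector is bounded and belongs to $\mcC$. By (a), $\E\|\xi_{k-1}\|_2^2\le2q+4n_{k-1}\le6n_{k-1}$.

\step{Step 2: The total change in the mean.}
Let $A_{ab}$ be the slice of $A$ with first two indices $a,b$. Then $T_A(e_a,e_b,\cdot)=\sqrt{\lambda_a\lambda_b}\,T_{A_{ab}}$. Put
\[
\ell_j:=\max_{a\in I_j}\lambda_a,\qquad\alpha_j:=\bigg(\sum_{a\in I_j}\sum_{b=1}^d\|A_{ab}\|_\F^2\bigg)^{1/2},\qquad\text{so that }\sum_j\alpha_j^2\le1.
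\]
Consider the passage from $\xi_k$ to $\xi_{k-1}$. Since $s^2\Gamma\preceq96I$, each $Y_r/\sqrt{1+96p}$ belongs to $\mcC$. Identity (c) and Lemma~\ref{lem:means} at order $p-2$ therefore give
\begin{align*}
|\E P_A(\xi_k)-\E P_A(\xi_{k-1})|
&\lesssim_pM_{p-2}\sum_{a,b}\|V_{ab}\|_{L_2}\sqrt{\lambda_a\lambda_b}\,\|A_{ab}\|_\F\\
&\le2M_{p-2}\sqrt{n_k}\bigg(\sum_{a,b}(\gamma_a\lambda_a)(\gamma_b\lambda_b)\|A_{ab}\|_\F^2\bigg)^{1/2}\\
&\le48M_{p-2}\sqrt{n_k}\sum_j3^{-(k-j)_+}\ell_j\alpha_j.
\end{align*}
The second line uses Cauchy--Schwarz and (b). The third uses $2xy\le x^2+y^2$ and $A_{ab}=A_{ba}$ to replace the weight by $(\gamma_a\lambda_a)^2$, followed by subadditivity of the square root.

Summing two geometric series gives $\sum_k\sqrt{n_k}\,3^{-(k-j)_+}\le4\sqrt{n_j}$. For $1\le j\le J$ we have $n_j\le6|I_{j-1}|$, so $n_j\ell_j^2\le6\sum_{a\in I_{j-1}}\lambda_a^2$; also $n_0\ell_0^2=q$. Summing over $k$ and applying Cauchy--Schwarz, we obtain
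\begin{equation}\label{eq:total}
|\E P_A(\xi)-\E P_A(\xi_0)|\lesssim_pM_{p-2}\sum_j\sqrt{n_j}\,\ell_j\alpha_j\le M_{p-2}\big(q+6\|\Sigma\|_\F^2\big)^{1/2}.
\end{equation}

\step{Step 3: The last vector.}
By \eqref{eq:energy}, $\PP(\|\xi_0\|_2>R\sqrt q)\le6/R^2$ for every $R>0$. Splitting on this event and using Lemma~\ref{lem:means},
\[
|\E P_A(\xi_0)|\le R^pq^{p/2}+\frac{\sqrt6}R\|P_A(\xi_0)\|_{L_2}\le R^pq^{p/2}+\frac12M_p
\]
for a large enough $R$ depending only on $p$. Add this to \eqref{eq:total} and take the supremum over $A$ and $\xi$. Since $M_p<\infty$, we obtain \eqref{eq:recursion}.

\step{Step 4: Conclusion.}
For $\xi\in\mcC$, Jensen's inequality with $v=\E\xi$ gives $\|\E\xi\|_2^2\le2q$. Thus $M_0=1$ and $M_1\le\sqrt{2q}$, and \eqref{eq:recursion} yields $M_p\lesssim_p\Phi_p(q,\Sigma)$ by induction.

In an orthonormal basis of $\mathcal H$, the coordinates of $T(X,\ldots,X)$ have the form $P_{A_h}(\Sigma^{-1/2}X)$, where the symmetrized coefficient tensors satisfy $\sum_h\|A_h\|_\F^2\le\|T\|_\F^2$. By the triangle inequality in $L_q$ and Lemma~\ref{lem:means},
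\[
\|T(X,\ldots,X)\|_{L_{2q}}^2\le\sum_h\|P_{A_h}(\Sigma^{-1/2}X)\|_{L_{2q}}^2\lesssim_p\Phi_p(q,\Sigma)^2\|T\|_\F^2.\qedhere
\]
\end{proof}

\subsection{Means control moments}\label{subsec:means}

\begin{proof}[Proof of Lemma~\ref{lem:means}]
We may assume that $p\ge1$ and $\|A\|_\F=1$. Let $\xi\in\mcC$ and $u\ge0$, and let $E$ be an event with $\PP(E)\ge e^{-qu}$. By Jensen's inequality,
\[
\E\big[e^{\langle v,\xi\rangle/\sqrt{1+u}}\,\big|\,E\big]\le\Big(e^{qu}\,\E e^{\sqrt{1+u}\,\langle v,\xi\rangle}\Big)^{1/(1+u)}\le e^{q+\|v\|_2^2/2}.
\]
So $\xi/\sqrt{1+u}$, conditioned on $E$, belongs to $\mcC$, and $|\E[P_A(\xi)\mid E]|\le(1+u)^{p/2}M_p$. Hence $E$ cannot be either of the events $\{\pm P_A(\xi)>(1+u)^{p/2}M_p\}$, which means that
\[
\PP\big(|P_A(\xi)|>(1+u)^{p/2}M_p\big)\le2e^{-qu}.
\]
Integrating this tail gives $\|P_A(\xi)\|_{L_{2q}}\le(1+2p)^{p/2}M_p$. The general case follows from the polarization identity
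\[
T_A(\xi_1,\ldots,\xi_p)=\frac{p^p}{2^pp!}\sum_{\varepsilon\in\{\pm1\}^p}\varepsilon_1\cdots\varepsilon_p\,P_A\Big(\frac{\varepsilon_1\xi_1+\cdots+\varepsilon_p\xi_p}p\Big),
\]
in which every argument of $P_A$ belongs to $\mcC$.
\end{proof}

\subsection{One denoising step}\label{subsec:denoise}

\begin{proof}[Proof of Lemma~\ref{lem:denoise}]
The average of $Y_1,\ldots,Y_p$ is $Y:=\xi+s\Gamma^{1/2}G$, where $G:=p^{-1/2}\sum_rG_r$ is standard Gaussian. By Bayes' formula, the conditional law of $\xi$ given $Y_1,\ldots,Y_p$ has density proportional to
\[
x\longmapsto\exp\Big(s^{-2}\big\langle Y-\tfrac12x,\Gamma^{-1}x\big\rangle\Big)
\]
with respect to the law of $\xi$. Hence $\eta=m_s(Y)$ for a function $m_s(y)$ that is smooth in $(s,y)$, and differentiation gives $\nabla m_s(Y)=s^{-2}V\Gamma^{-1}$. Since $\xi$ is bounded, $m_s$ and $\nabla m_s$ are bounded and $\partial_sm_s$ grows at most linearly in $y$, uniformly for $s\in[1,2]$. This justifies the differentiation and integration by parts below.

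\step{Proof of (a).}
Let $h:=s^{-1}\Gamma^{-1/2}\xi$, so that $\eta=\phi(G+h)$ with $\phi(z):=m_s(s\Gamma^{1/2}z)$. Shifting $G$ by $h$, conditionally on $\xi$, gives
\[
\E\exp\Big(\langle\eta,\xi\rangle-\tfrac12\|\eta\|_2^2-\langle h,G\rangle-\tfrac12\|h\|_2^2\Big)
=\E\exp\Big(\langle\phi(G),\xi\rangle-\tfrac12\|\phi(G)\|_2^2\Big)\le e^q.
\]
The inequality holds because $\xi\in\mcC$ is independent of $G$. Now $\E\langle\eta,\xi\rangle=\E\|\eta\|_2^2$ and $\E\langle h,G\rangle=0$. Jensen's inequality thus yields $\E\|\eta\|_2^2\le2q+\E\|h\|_2^2\le2q+n$ for every $s\in[1,2]$.

The remaining claims do not use the assumption $\xi\in\mcC$. After the change of variables $x\mapsto\Gamma^{-1/2}x$, we may therefore assume that $\Gamma=I$.

\step{Proof of (b).}
Let $\delta(s):=\E\|\xi-m_s(\xi+sG)\|_2^2$, so that $0\le\delta(s)\le n$. The residual $\xi-\eta$ is orthogonal to all functions of the observations, and $sG=(Y-\eta)-(\xi-\eta)$. Therefore
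\[
\delta'(s)=-2\,\E\big\langle\xi-\eta,\ (\partial_sm_s)(Y)+s^{-2}VG\big\rangle
=2s^{-3}\,\E\langle\xi-\eta,V(\xi-\eta)\rangle=2s^{-3}\,\E\|V\|_\F^2.
\]
By the mean value theorem, $\delta'(s)\le n$ for some $s\in[1,2]$. For this $s$ we have $\E\|V\|_\F^2\le4n$.

\step{Proof of (c).}
Given $\xi$, the vectors $Y_r$ are independent with mean $\xi$, so $\E T(\xi^p)=\E T(Y_1,\ldots,Y_p)$. Replacing the arguments by $\eta$ one at a time,
\[
\E T(\xi^p)-\E T(\eta^p)=\sum_{r=1}^p\E\,T(Y_r-\eta,\eta^{r-1},Y_{r+1},\ldots,Y_p).
\]
Here $Y_r-\eta=(\xi-\eta)+s\sqrt p\,G_r$, and the residual $\xi-\eta$ contributes nothing, again by orthogonality. Of the other arguments, only the $r-1$ copies of $\eta$ depend on $G_r$, each with Jacobian $V/(s\sqrt p)$. Gaussian integration by parts in $G_r$ shows that the term $r=1$ vanishes, and that for $r\ge2$ the $r$-th term equals
\[
(r-1)\sum_{a,b}\E\big[V_{ab}\,T(e_a,e_b,\eta^{r-2},Y_{r+1},\ldots,Y_p)\big].\qedhere
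\]
\end{proof}

\section{Auxiliary proofs}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
With $G$ independent of $U$,
\[
\E e^{\|U\|_2^2/4}=\E e^{\langle G,U\rangle/\sqrt2}\le e^b\,\E e^{\langle G,QG\rangle/4}=e^b\det(I-Q/2)^{-1/2}\le e^{b+\tr(Q)/2},
\]
where the last step uses $1-x/2\ge e^{-x}$ for $x\in[0,1]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
We may assume that $q$ is an even integer. For $t>0$, put $b_r:=et(\sigma+r^{\beta-1})$. The multinomial theorem, $\E U_1=0$, and $r!\ge(r/e)^r$ give
\[
\frac{t^q}{q!}\,\E\bigg(\sum_{i=1}^NU_i\bigg)^q\le\bigg(1+\sum_{r=2}^q\frac{t^r\,\E|U_1|^r}{r!}\bigg)^N\le\exp\bigg(N\sum_{r=2}^qb_r^r\bigg).
\]
Choose $t^{-1}:=2e\big(\sigma\sqrt{N/q}+\sigma+q^{\beta-1}\big)$. For $2\le r\le q$, we then have both $b_r\le1/2$ and $b_r\le r^{\beta-1}\sqrt{q/N}$. The exponent is thus at most $q\sum_{r\ge2}r^{2\beta-2}2^{2-r}\lesssim_\beta q$. Taking $q$-th roots gives $\|\sum_iU_i\|_{L_q}\lesssim_\beta q/t$, which is the claim.
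\end{proof}

\end{document}
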